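\documentclass[11pt,reqno]{amsart}
\usepackage{times,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\def\k{\kappa}
\def\F{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cT{{\mathcal T}}
\def\mfB{{\mathfrak B}}
\def\hG{\widehat{\cG}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\vol}{vol}

\title{Constraint Complexity of Generic Linear Codes on Arbitrary Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\k(\cC;\cG)$ be the least possible value of the largest local constraint
dimension in a realization of a linear code $\cC$ on a connected graph $\cG$.
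Kashyap bounded this quantity from below using treewidth. He asked how tight
such bounds are in the generic case, and how nearly optimal realizations can
be constructed. We determine $\k(\cC;\cG)$ for almost all codes, on all graphs
simultaneously, up to a factor polylogarithmic in the code length $n$ and the
size of $\cG$. The answer is a combinatorial quantity that does not depend on
the field: the least load of a ``crossbar'' in $\cG$. A crossbar realizes every
code of length $n$. Conversely, we show that any realization of a code that has
no small Tanner graph can be turned into a crossbar. On graphs of bounded
degree the answer is $1+n/h_f(\cG)$, up to polylogarithmic factors, where $h_f$
is the fractional Hadwiger number, and a realization achieving it can be found
in randomized polynomial time. The treewidth bound is generically tight on
minor-closed classes, and elsewhere it can fall short by about the square root
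of the treewidth, but not by more.
\end{abstract}

\maketitle

\section{Introduction}

A graphical realization describes a linear code by small local codes placed at
the vertices of a graph and coupled through state variables on its edges
\cite{WLK95,For01}. Trellises, tailbiting trellises and Tanner graphs are all
of this form. Each realization comes with a sum-product decoder, whose work at
a vertex is exponential in the dimension of the local code there. The largest
of these dimensions is called the $\k$-complexity of the realization, and we
write $\k(\cC;\cG)$ for its minimum over the realizations of a code $\cC$ on a
connected graph $\cG=(V,E)$.

On a tree, once the code coordinates have been placed, there is a canonical
optimal realization \cite{For01,For03,K2}. This already fails on a single cycle
\cite{KV03}. For general graphs, Halford and Chugg \cite{HC08} obtained lower
bounds from edge cuts, and Kashyap \cite{K1} used vertex cuts to prove
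\begin{equation}\label{twbound}
\k(\cC;\cG)\ \ge\ \frac{\k_{\rm tree}(\cC)}{\k_{\text{vc-tree}}(\cG)}\ \ge\
\frac{\k_{\rm tree}(\cC)}{\tw(\cG)+1}.
\end{equation}
Here $\k_{\rm tree}(\cC)$ is the least $\k$-complexity of $\cC$ on a tree, and
$\k_{\text{vc-tree}}$ is a variant of the treewidth $\tw$. He singled out as the
main open problem of the area the construction of realizations, of a given code
on an arbitrary graph, that come close to such bounds. He also left open whether
the bounds are tight in the generic case.

Later work has given treewidth bounds for quantum codes \cite{BK22}, and has
embedded sparse codes in lattices and expanders \cite{BW24}. For Boolean
circuits, Sitdikov and Kalachev \cite{SK21} combined separators with counting to
bound the complexity of almost all functions on host graphs with small
separators, with matching constructions on grids. We know of no earlier result
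that gives matching bounds for generic codes on every graph.

This paper gives such bounds. An \emph{$n$-crossbar} in $\cG$ consists of a
directed network with $n$ sources, together with $n$ trees, each of which is
reached from all the sources by disjoint paths. The rows and columns of a grid
are the simplest example. Let $\psi_n(\cG)$ be the least possible maximum load
that an $n$-crossbar puts on a vertex. Let $L(\cC)$ be the least number of edges
in a Tanner graph for $\cC$, hidden variables being allowed. Our main result,
Theorem~\ref{main}, is that for every nonzero code of length $n$ over $\F_q$ and
every connected graph,
\begin{equation}\label{intro-main}
\frac{c}{\ell^{7}}\cdot\frac{L(\cC)}{n^2}\cdot\psi_n(\cG)\ \le\ \k(\cC;\cG)\ \le\
\lceil\log_q(n+2)\rceil\,\psi_n(\cG),
\end{equation}
where $\ell=\lceil\log_2(4n|V|)\rceil$ and $c>0$ is an absolute constant. Almost
all codes of a fixed rate in $(0,1)$ have $L(\cC)=\Omega(n^2/\log n)$. For them,
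the two sides of \eqref{intro-main} agree up to a power of $\ell$, even if the
graph is designed with the code in mind. In particular, a graph that realizes
one such code realizes all codes of the same length at nearly the same cost.

We define the two measures and prove the upper bound in
Section~\ref{sec:measures}, using linear network coding \cite{KM03}. The lower
bound is the main work. Counting the coefficients of a realization only gives a
bound of order $n/\sqrt{|V|}$, which says nothing once $|V|\ge n^2$. Instead, we
rewrite a realization as a directed network in Section~\ref{sec:network}. In
Section~\ref{sec:forests} we prove a compression result: if a hierarchy of
clusters contains no cheap subtree that sees much of the codeword, then the code
has a small Tanner graph. In Section~\ref{sec:lower} we build such hierarchies,
and assemble the resulting subtrees into a crossbar.

In Section~\ref{sec:eval} we evaluate $\psi_n$. Up to logarithms, it lies
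between $1+n/\tw(\cG)$ and $1+n/\sqrt{\tw(\cG)}$, and both extremes occur. For
graphs of bounded degree we express it through the fractional Hadwiger number of
Fox and Seymour \cite{Fox11}, and we construct nearly optimal realizations in
randomized polynomial time. Section~\ref{sec:conclusion} lists what remains open.

\section{Background and Notation}

Throughout, $\F$ is the field with $q$ elements, $\cG=(V,E)$ is a finite simple
connected graph, $n$ is the code length, and
$$\ell=\lceil\log_2(4n|V|)\rceil .$$
Implied constants are absolute unless we say otherwise. The notation
$\widetilde\Theta$ also hides powers of $\ell$.

\subsection{Codes}
A code is a subspace $\cC\subseteq\F^n$. The space of linear functionals on a
vector space $X$ is denoted by $X^\vee$. The $n$ coordinate functionals span
$\cC^\vee$. A \emph{relation} on a family of vectors $(u_x)$ is a tuple
$(\gamma_x)$ with $\sum_x\gamma_xu_x=0$.

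\subsection{Graphs}
If $T$ is a rooted tree contained in $\cG$, then $\ch_T(v)$ is the number of
children of $v$ in $T$, taken to be $0$ for $v\notin T$. When the nodes of a
graph have weights, the weight of a walk is the sum of the weights of its nodes,
including both ends.

We use the standard fact that, for any nonnegative vertex weights, one can delete
at most $\tw(\cG)+1$ vertices so that every component has at most half the total
weight. We also note that the two denominators in \eqref{twbound} differ by at
most a factor of two. Indeed, a vertex-cut tree of \cite{K1} becomes a tree
decomposition if each of its edges is subdivided by the union of the two
adjacent bags.

\subsection{Graphical Realizations of Codes}
It is convenient to work with the following form of the definition. A
\emph{local system} on $\cG$, over any field, consists of a finite-dimensional
space $C_v$ for each vertex $v$ and a finite list of \emph{edge equations}
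$$\phi(b_u)=\phi'(b_v),\qquad uv\in E,\quad \phi\in C_u^\vee,\quad\phi'\in C_v^\vee .$$
Its \emph{behavior} $\mfB\subseteq\bigoplus_vC_v$ is the solution space, and its
\emph{complexity} is $\max_v\dim C_v$. Let $U_v\subseteq\mfB^\vee$ consist of the
functionals $b\mapsto\phi(b_v)$ with $\phi\in C_v^\vee$. For a set or subgraph
$A$, put $U_A=\sum_{v\in A}U_v$, and call $\dim U_A$ the \emph{rank} of $A$. The
system \emph{realizes} $\cC$ if there are vertices $\omega(i)$ and functionals
$\sigma_i\in U_{\omega(i)}$ such that
$\cC=\{(\sigma_1(b),\dots,\sigma_n(b)):b\in\mfB\}$.

A realization in the sense of \cite{For01,K1} gives such a system, with one
equation for each state coordinate. Conversely, given a system, introduce one
state coordinate for each equation, and replace $C_v$ by its image under the map
that lists the symbols and states at $v$. This does not increase any dimension.
So $\k(\cC;\cG)$ is the least complexity of a local system realizing $\cC$.
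Placing the whole code at one vertex shows that $\k(\cC;\cG)\le n$.

\begin{lemma}\label{collect}
Let $T$ be a rooted tree in $\cG$, and let $f\in U_T$. By increasing each
$\dim C_v$ by $\ch_T(v)$ and adding edge equations, we can make $f$ a functional
at the root of $T$, while leaving the behavior unchanged up to isomorphism.
\end{lemma}
\begin{proof}
Write $f=\sum_{v\in T}f_v$ with $f_v\in U_v$. Give $v$ a new coordinate for each
child $u$, and equate it to $f_u$ plus the sum of the new coordinates at $u$. The
new coordinates are determined by the old ones. At the root $r$, the sum of $f_r$
and the new coordinates is $f$.
\end{proof}

\section{Complexity Measures for Codes and Graphs}\label{sec:measures}

\subsection{Tanner Size}
The \emph{Tanner size} $L(\cC)$ is the least number of nonzero entries in a
matrix $[A\mid B]$ over $\F$ such that
$$\cC=\{x\in\F^n:\ Ax+Bz=0\text{ for some }z\}.$$
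A parity-check matrix shows that $L(\cC)\le n^2$. The usual counting argument
shows that this is nearly sharp for most codes.

\begin{lemma}\label{count}
For $L\le n^2$, at most $(qn)^{5L}$ codes of length $n$ have Tanner size at most
$L$. Hence all but a fraction $q^{-k(n-k)/2}$ of the $[n,k]$ codes satisfy
$L(\cC)\ge k(n-k)/(10\log_q(qn))$.
\end{lemma}
\begin{proof}
We may take $L$ to be an integer, and assume that the matrix has at most $L$ rows
and $n+L$ columns. There are at most $(1+qL(n+L))^L\le(qn)^{5L}$ ways to list its
nonzero entries. On the other hand, there are at least $q^{k(n-k)}$ codes of
dimension $k$.
\end{proof}

\subsection{Crossbars}
A \emph{network} on $\cG$ is a finite family of arcs, with parallel arcs allowed.
An \emph{internal arc} has a tail and a head that are adjacent in $\cG$. A
\emph{source arc} has a head in $V$ and no tail. The in-degree of a vertex counts
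arcs of both kinds.

\begin{definition}
An \emph{$n$-crossbar} in $\cG$ consists of a network with $n$ source arcs and
rooted trees $T_1,\dots,T_n$ in $\cG$, called \emph{collectors}, with the
following property. For each $j$, there are $n$ arc-disjoint directed paths, one
beginning with each source arc, that end at vertices of $T_j$. The \emph{load} at
$v$ is the in-degree of $v$ plus $\sum_j\ch_{T_j}(v)$, and the load of the
crossbar is the maximum load at a vertex. The least load of an $n$-crossbar in
$\cG$ is denoted by $\psi_n(\cG)$.
\end{definition}

The collectors need not be disjoint or distinct. A crossbar is \emph{plain} if
its network is an arc-disjoint union of $n$ trees, each directed away from a
source arc and meeting every collector.

Putting everything at one vertex gives $\psi_n(\cG)\le n$. Taking several copies
of an $h$-crossbar, and discarding surplus sources and collectors, gives
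\begin{equation}\label{scale}
\psi_n(\cG)\le\lceil n/h\rceil\,\psi_h(\cG).
\end{equation}

A crossbar realizes a code by delivering the whole message to each collector,
which then adds up one code symbol. The delivery uses the multicast construction
of Koetter and M\'edard \cite{KM03}.

\begin{proposition}\label{upper}
Every code $\cC$ of length $n$ satisfies
$\k(\cC;\cG)\le\lceil\log_q(n+2)\rceil\,\psi_n(\cG)$. From a plain $n$-crossbar
of load $\psi$, a realization of complexity at most $\psi$ can be written down in
polynomial time.
\end{proposition}
\begin{proof}
Let $K$ be the extension of $\F$ of degree $s=\lceil\log_q(n+2)\rceil$. Let $M$ be
the square matrix, indexed by arcs, whose $(a,b)$ entry is an indeterminate if the
head of $a$ is the tail of $b$, and is zero otherwise. Let $A$ be the $0$-$1$
matrix whose $n$ rows select the source arcs. Let $B_j$ be the one whose $n$
columns select the last arcs of the paths to $T_j$. Consider the polynomials
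$\det(I-M)$ and
$$\det\begin{pmatrix}I-M&B_j\\A&0\end{pmatrix}
=\pm\det(I-M)\,\det\bigl(A(I-M)^{-1}B_j\bigr),\qquad 1\le j\le n.$$
The first has constant term $1$. The $j$th of the others is nonzero when we put
$1$ along the paths to $T_j$ and $0$ elsewhere. Their product has degree at most
$n+1<|K|$ in each indeterminate. So we can specialize $M$ over $K$ with none of
them vanishing.

Let $C_v$ have a coordinate $y_a\in K$ for each arc $a$ with head $v$. Impose
$y_b=\sum_aM_{ab}y_a$ for each internal arc $b$. The solutions are the vectors
$xA(I-M)^{-1}$ with $x\in K^n$, and $x$ is determined by the coordinates held on
any one collector. Viewed over $\F$, this system has $U_{T_j}=\mfB^\vee$ for all
$j$, and $\dim C_v$ is $s$ times the in-degree of $v$. Choose a linear surjection
$\mfB\to\cC$, and apply Lemma~\ref{collect} to its $j$th coordinate and $T_j$,
for each $j$.

For a plain crossbar, take $K=\F$ and copy each source symbol along its tree.
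\end{proof}

\section{Realizations as Networks}\label{sec:network}

For the converse, we first show that every local system contains a network. The
opening step of the proof is the reduction to an observable realization, which is
studied in \cite{FG13}.

\begin{lemma}\label{network}
Consider a local system of complexity at most $\k$ over any field, and a
$k$-dimensional space $Q$ of functionals on its behavior. We can replace the
$C_v$ by subspaces so that $Q$ restricts isomorphically onto the dual of the new
behavior $\mfB$. For the new system, there are a network with $k$ source arcs and
in-degrees at most $\k$, and vectors $u_a\in\mfB^\vee$ indexed by its arcs, such
that the following hold.
\begin{itemize}
\item[(a)] The vectors of the arcs with head $v$ form a basis of $U_v$. The
vectors of the source arcs form a basis of $\mfB^\vee$.
\item[(b)] If $a$ has tail $v$, then $u_a\in U_v$. The equations that express
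these vectors $u_a$ in the bases of the spaces $U_v$, one for each internal arc,
form a basis of the relations on $(u_a)$.
\item[(c)] For each $A\subseteq V$, there are $\dim U_A$ arc-disjoint paths that
begin with source arcs and end in $A$.
\end{itemize}
\end{lemma}
\begin{proof}
If the behavior has dimension greater than $k$, it contains some $b\ne0$ on which
$Q$ vanishes. Choose $v$ with $b_v\ne0$, and replace $C_v$ by a hyperplane that
misses $b_v$. The dimension of the behavior drops by one, and $Q$ restricts
injectively. Repeat until the dimension is $k$. Then replace each $C_v$ by the
projection of the behavior, so that $U_v\cong C_v^\vee$.

Discard redundant edge equations. Complete the rest to a basis of
$\bigoplus_vC_v^\vee$ with $k$ functionals, each supported at a single vertex.
This gives a nonsingular square matrix whose columns are grouped by vertex. By
Laplace expansion, its rows can be assigned to vertices so that each diagonal
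block is nonsingular. An edge equation $\phi(b_u)=\phi'(b_v)$ assigned to $v$
becomes an arc from $u$ to $v$ with vector $\phi'$. An added functional becomes a
source arc carrying that functional. This gives (a) and (b).

For (c), let $S\supseteq A$. There are $\sum_{v\in S}\dim U_v$ arcs with head in
$S$, and their vectors span $U_S$. Those that also have their tail in $S$ give
independent relations among these vectors. So at least $\dim U_S\ge\dim U_A$ arcs
enter $S$, counting source arcs. Now apply Menger's theorem.
\end{proof}

Suppose that the system realizes $\cC$, and take $Q$ to be the span of the
$\sigma_i$. We may then identify $\mfB$ with $\cC$. For each $i$, add an
\emph{output arc} with tail $\omega(i)$, no head, and vector $\sigma_i$. Its
equation expresses $\sigma_i$ in the basis of $U_{\omega(i)}$.

Let $V_0$ be the set of vertices from which no output arc can be reached. No arc
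leaves $V_0$, so the square matrix in the proof is block triangular, and its
$V_0$ block is nonsingular. Thus a combination of equations that involves no arc
with head in $V_0$ uses none of the equations of those arcs. We delete those
arcs, and ignore $V_0$. It remains true that
\begin{equation}\label{relations}
\text{every relation on $(u_a)$ is a combination of the equations of the
non-source arcs.}
\end{equation}
We call the result the \emph{network form} of the realization.

\section{Cluster Forests}\label{sec:forests}

The following structure records how the constraints of a realization are grouped
at successively finer scales.

\begin{definition}
A \emph{cluster forest} of depth $D$ for a code $\cC$ consists of:
\begin{itemize}
\item finite sets $Z_0\subseteq\dots\subseteq Z_D=Z$ and vectors
$u_x\in\cC^\vee$, $x\in Z$, where $n$ elements of $Z_0$, called outputs, carry
the coordinate functionals;
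\item a rooted forest whose nodes, called \emph{clusters}, have levels
$0,\dots,D$, with the roots at level $0$ and all childless clusters at level $D$;
\item a set $N(P)\subseteq Z$ for each cluster $P$ of level $D$.
\end{itemize}
Write $P\preceq S$ if $P$ is $S$ or a descendant of $S$, and let $N(S)$ be the
union of the sets $N(P)$ over level-$D$ clusters $P\preceq S$. We require:
\begin{itemize}
\item[(CF1)] distinct clusters $S,S'$ of level $i$ satisfy
$N(S)\cap N(S')\subseteq Z_i$;
\item[(CF2)] every relation on $(u_x)_{x\in Z}$ is a sum of relations, each
supported on the set $N(P)$ of a single level-$D$ cluster.
\end{itemize}
\end{definition}

To each level-$D$ cluster $P$, attach a \emph{leaf} $(P,x)$ with vector $u_x$ for
each $x\in N(P)$. An edge from a cluster of level $i$ to a child has cost
$2^{-i}$. A \emph{subtree at $S$} is a connected set of clusters and leaves whose
top node is $S$. For such a subtree $T$, let $\cost(T)$ be the total cost of its
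edges, and let $U(T)$ be the span of the vectors of its leaves.

The next proposition is the heart of the paper. Its first step compares rank with
cost, in the spirit of the greedy algorithms for group and polymatroid Steiner
trees \cite{CEK06,CZ05}.

\begin{proposition}\label{compress}
Let $\lambda>0$ and $2^D>2\lambda$. Suppose that every subtree $T$ at a cluster of
level $0$ satisfies $\dim U(T)\le\lambda(\cost(T)+2)$. Then
$$L(\cC)\le|Z|+24(D+1)\lambda\sum_{i=0}^D2^{-i}|Z_i| .$$
\end{proposition}
\begin{proof}
\emph{Step 1: choosing local bases.}
Put $\lambda_i=\lambda\bigl(1+\frac{i+1}{D+1}\bigr)$ for $-1\le i\le D$, so that
$\lambda\le\lambda_i\le2\lambda$. We define \emph{active} clusters from the top
down. All clusters of level $0$ are active. For an active cluster $S$ of level
$i$, let $U_S^-$ be the sum of the spaces $U(T_{S'})$ over its active proper
ancestors $S'$. Let $T_S$ be a subtree at $S$ that maximizes
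$$\dim\bigl(U_S^-+U(T)\bigr)-\lambda_i\cost(T).$$
A cluster outside $T_S$ whose parent lies in $T_S$ is said to \emph{hang} from
$T_S$, and is declared active. Every cluster lies in exactly one tree $T_S$. Let
$X_S$ be a set of leaves of $T_S$ whose vectors form a basis of $U_S^-+U(T_S)$
modulo $U_S^-$.

Comparing $T_S$ with the one-node subtree gives $|X_S|\ge\lambda_i\cost(T_S)$. We
also have
$$|X_S|\le\lambda_{i-1}\bigl(\cost(T_S)+2^{1-i}\bigr).$$
For $i=0$ this follows from the hypothesis. For $i>0$, the cluster $S$ hangs from
some $T_{S_0}$ with $S_0$ of level at most $i-1$. If the inequality failed,
attaching $T_S$ to $T_{S_0}$ would improve the objective at $S_0$. Eliminating
$\cost(T_S)$ from the two inequalities gives
\begin{equation}\label{Xbound}
|X_S|\le\frac{\lambda_{i-1}\lambda_i}{\lambda_i-\lambda_{i-1}}\,2^{1-i}
\le8(D+1)\lambda\,2^{-i}.
\end{equation}

For $P$ of level $D$, let $X(P)$ be the union of the sets $X_S$ over active
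$S\succeq P$. The vectors of $X(P)$ are independent. They span every $u_x$ with
$x\in N(P)$. Otherwise, adding the leaf $(P,x)$ to the tree containing $P$ would
gain one dimension at a penalty of at most $2\lambda2^{-D}<1$.

\smallskip
\emph{Step 2: a new system of equations.}
Take an unknown $\xi_x$ for each $x\in Z$, and an unknown $\eta_\nu$ for each leaf
$\nu$ in one of the sets $X_S$. For each leaf $(P,x)$, expand $u_x$ in the vectors
of $X(P)$, with coefficients $\beta_\nu$, and form the \emph{row}
$$\xi_x-\sum_{\nu\in X(P)}\beta_\nu\eta_\nu .$$
We say that this row lies \emph{under} every cluster $S\succeq P$. Identify a
relation $\gamma$ with the linear form $\sum_x\gamma_x\xi_x$. If $\gamma$ is
supported on $N(P)$, then it is the combination of the rows under $P$ with
coefficients $\gamma_x$. Indeed, the $\eta$-terms cancel, because the vectors of
$X(P)$ are independent.

By (CF2), the rows therefore span all relations. So if all rows vanish, then
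$\xi=(u_x(c))_{x\in Z}$ for some $c\in\cC$. Conversely, each codeword gives a
solution. Hence the projection of the solution space onto the outputs is $\cC$.

For an active cluster $S$ of level $i$, let $I_S$ consist of the $\xi_x$ with
$x\in N(S)\setminus Z_i$ and the $\eta_\nu$ with $\nu\in X_{S'}$, $S'\preceq S$.
By (CF1), these unknowns occur only in rows under $S$. None of them is an output,
and $I_{S'}\subseteq I_S$ for $S'\preceq S$.

\smallskip
\emph{Step 3: removing redundant rows.}
For active $S$, list the level-$D$ clusters $P\preceq S$ recursively. First list
those in $T_S$. Then append the lists of the clusters hanging from $T_S$, in order
of decreasing level. Concatenate the lists of the roots, and order the rows
accordingly. \emph{Select} a row if it is not in the span of the earlier rows.

Let $c(S)$ be the dimension of the space $E_S$ of those combinations of selected
rows under $S$ that involve no unknown of $I_S$. We claim that
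\begin{equation}\label{excess}
\sum_{S\text{ active of level }i}c(S)\le|Z_i| .
\end{equation}

Fix an active $S$ of level $i$. Let $\cK$ be the span of the rows that precede the
rows under $S$, and let $\cK'$ be the span of $\cK$ and the rows under $S$. Let
$F_i$ be the span of the $\xi_x$ with $x\in Z_i$. A form in $E_S$ involves only
these $\xi_x$ and unknowns $\eta_\nu$ with $\nu\in X_{S_0}$, where $S_0$ is an
active proper ancestor of $S$. We show that each such $\eta_\nu$ lies in
$\cK+F_i$.

Write $\nu=(P,y)$. Let $S_1\succeq S$ be the cluster that hangs from $T_{S_0}$, and
let $j\le i$ be its level. The cluster $S'\succeq P$ of level $j$ lies in
$T_{S_0}$. So each level-$D$ cluster below $S'$ either lies in $T_{S_0}$ or lies
below a cluster of level greater than $j$ hanging from $T_{S_0}$. By our choice of
order, all rows under $S'$ belong to $\cK$. One of these rows is
$\xi_y-\eta_\nu$, so it suffices to show that $\xi_y\in\cK+F_j$.

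This is clear if $y\in Z_j$. Otherwise, since the outputs span $\cC^\vee$, there
is a relation in $\xi_y+F_0$. Decompose it by (CF2), and group the terms by
clusters of level $j$. By (CF1), the groups have disjoint supports outside $Z_j$.
So the group belonging to $S'$ lies in $\xi_y+F_j$. By Step 2 it also lies in
$\cK$, as required.

We now have $E_S\subseteq\cK'\cap(\cK+F_i)=\cK+(\cK'\cap F_i)$. Also
$E_S\cap\cK=0$, by the selection rule. Therefore
$$\dim(\cK'\cap F_i)-\dim(\cK\cap F_i)\ge c(S).$$
The rows under distinct active clusters of level $i$ occupy disjoint intervals of
the order. Summing over these clusters proves \eqref{excess}.

\smallskip
\emph{Step 4: making the columns sparse.}
Keep only the selected rows. If $c(S)=0$, the rows under $S$ can be satisfied by
choosing the unknowns $I_S$, whatever the other unknowns are. Delete these rows
and unknowns, and discard $S$ and its descendants. This changes neither the code
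nor the number $c(S_0)$ for any remaining cluster $S_0$. So we may assume that
$c(S)\ge1$ for all active $S$.

The columns indexed by $I_S$ are supported on the rows under $S$, and they span a
subspace of codimension $c(S)$ there. This subspace has a systematic basis, whose
vectors have weight at most $c(S)+1$. By the exchange lemma, we can replace the
columns $\eta_\nu$, $\nu\in X_S$, by at most $|X_S|$ of these vectors without
changing the span of the columns in $I_S$. The corresponding span for every other
active cluster is also unchanged. So is the span of all non-output columns, and
hence so is the code. Make this replacement for every active $S$.

Each row has exactly one nonzero entry in the $\xi$-columns. The rows were
independent before the replacements, so there are at most $|Z|+\sum_S|X_S|$ of
them. Thus
$$L(\cC)\le|Z|+\sum_S|X_S|\,(c(S)+2)\le|Z|+3\sum_S|X_S|\,c(S).$$
The proposition follows from \eqref{Xbound} and \eqref{excess}.
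\end{proof}

\section{Lower Bounds on $\k$-Complexity}\label{sec:lower}

Fix a nonzero code $\cC$ of length $n$, and let $\k=\k(\cC;\cG)$, so that
$1\le\k\le n$. Put an optimal realization in network form. Let $\hG$ be the
bipartite graph whose nodes are the vertices outside $V_0$ and the non-source
arcs. We call these \emph{vertex nodes} and \emph{checks}, respectively. A check
is adjacent to its tail, and to its head if it has one.

We want many trees of high rank that put little load on any vertex. We will find
them one at a time, using weights that penalize heavily used vertices. So let
$w:V\to[0,\infty)$ have total at most $n/\k$, and give the checks weight zero.

A vertex may be the tail of very many arcs, whereas a collector can afford only
about $\k$ children there. The first lemma deals with this by a variant of the
greedy spanner construction \cite{ADDJS93}.

\begin{lemma}\label{spanner}
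There are a spanning subgraph $H$ of $\hG$ in which vertex nodes have degree at
most $3\k\ell$, and weights $w'$ on the vertex nodes of total at most
$132\,\ell^2n/\k$, with the following property. If $w'(z)\le1$, then any two
checks adjacent to $z$ in $\hG$ are joined in $H$ by a path of $w$-weight at most
$w'(z)$.
\end{lemma}
\begin{proof}
Let the parent of a vertex node be the first arc of a shortest directed path from
it to an output. Let the parent of an internal arc be its head. This defines a
spanning forest $H_0$ of $\hG$, rooted at the $n$ outputs, in which a vertex node
has at most $\k$ children. We obtain $H$ by adding edges to $H_0$ at each
\emph{scale} $r=2^{-s}$, $0\le s\le\lceil\log_2|V|\rceil$. There are at most
$\ell$ scales.

Fix $r$, and let $d(v)$ be the weight of the path in $H_0$ from $v$ to its root.
Call $v$ \emph{cut} if $(d(v)-w(v),d(v)]$ meets $\theta+r\mathbb Z$. By averaging,
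we can choose $\theta$ so that at most $n/(\k r)$ nodes are cut. Deleting them
splits $H_0$ into $p\le n+n/r\le2n/r\le2^\ell$ pieces. Any two nodes of a piece are
joined within it by a path of weight at most $2r$.

We build a graph $A$ on the set of pieces, starting with no edges. Examine in turn
the pairs $(z,a)$, where $z$ is an uncut vertex node and $a$ is a check with tail
$z$. Accept the pair if the pieces of $z$ and $a$ are at distance more than $2\ell$
in $A$, and fewer than $\k$ pairs containing $z$ have been accepted at this scale.
On accepting it, add the edge $za$ to $H$ and join the two pieces in $A$.

The graph $A$ has girth greater than $2\ell$, and so it has at most $2p$ edges.
Otherwise it would have a subgraph of minimum degree $3$, in which a ball of radius
$\ell$ would have more than $2^\ell$ nodes.

Call $z$ \emph{bad} at scale $r$ if it is cut or lies in $\k$ accepted pairs, and
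\emph{good} otherwise. At most $5n/(\k r)$ nodes are bad. If $z$ is good, then
every check adjacent to $z$ lies in a piece within distance $2\ell$ of the piece of
$z$. So any two such checks are joined in $H$ by a walk of weight at most
$4(2\ell+1)r\le12\ell r$.

Let $r(z)$ be the smallest scale at which $z$ is good, or $2$ if there is none.
Either $r(z)\le1/|V|$, or $z$ is bad at scale $r(z)/2$. Hence
$\sum_zr(z)\le1+10\ell n/\k\le11\ell n/\k$, and we can take $w'(z)=12\ell\,r(z)$.
Finally, vertex nodes have degree at most $\k+1+\k\ell$ in $H$.
\end{proof}

The next lemma is the node-weighted form of the region-growing argument of
Leighton and Rao \cite{LR99}.

\begin{lemma}\label{grow}
Let a graph have nonnegative node weights $w'$ of total at most $\Omega$, and let
$0<r\le\Omega$. One can delete at most $(2\Omega/r)\ln(2\Omega/r)$ nodes, all of
positive weight, so that each remaining component has a node joined within it to
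each of its nodes by a path of weight at most $r$.
\end{lemma}
\begin{proof}
Pick a node $z$, and let $d(v)$ be the least weight of a path from $z$ to $v$. Put
$$B_t=\{v:d(v)\le t\},\qquad\Sigma_t=\{v:d(v)-w'(v)\le t<d(v)\},\qquad
\vol(t)=\int_0^t|\Sigma_s|\,ds .$$
Then $\Sigma_t$ separates $B_t$ from the rest of the graph,
$z\in B_t\cup\Sigma_t$, and $\vol(t)\le w'(B_t\cup\Sigma_t)$.

Some $t\in[0,r]$ satisfies $|\Sigma_t|\le(2/r)\ln(2\Omega/r)\vol(t)$. This is clear
if some $\Sigma_t$ is empty. Otherwise $\vol(r/2)\ge r/2$, so the integral of
$|\Sigma_t|/\vol(t)$ over $[r/2,r]$ is at most $\ln(2\Omega/r)$. Delete $\Sigma_t$,
set $B_t$ aside, and repeat on what is left. The sets $B_t\cup\Sigma_t$ from
different rounds are disjoint, which gives the bound.
\end{proof}

We can now apply Proposition~\ref{compress}.

\begin{proposition}\label{onetree}
There is an absolute constant $c_1\ge1$ with the following property. Suppose that
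$\lambda=L(\cC)/(c_1n\ell^5)$ is at least $1$. Then, for every $w$ of total at most
$n/\k$, there is a rooted tree $T$ in $\cG$ of rank greater than $\lambda$ such that
$$\max_v\ch_T(v)\le3\k\ell\qquad\text{and}\qquad\sum_vw(v)\ch_T(v)\le16 .$$
\end{proposition}
\begin{proof}
Note that $\lambda\le n$. Choose $D$ with $2\lambda<2^D\le4\lambda$, so that
$D=O(\ell)$. Take $H$ and $w'$ from Lemma~\ref{spanner}, with $w'=0$ on checks.
Apply Lemma~\ref{grow} to $\hG$ with $r=1$, then to what remains with $r=1/2$, and
so on down to $r=2^{-D}$. This gives sets $W_0\subseteq\dots\subseteq W_D$ of vertex
nodes with $|W_i|=O(2^i\ell^3n/\k)$.

Take the components of $\hG-W_i$ as the clusters of level $i$, ordered by inclusion.
Each of them contains a check. By the two lemmas,
\begin{equation}\label{diam}
\text{two checks in a level-$i$ cluster are joined in $H$ by a path of $w$-weight
at most $2^{1-i}$.}
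\end{equation}

Let $Z_i$ consist of the outputs and the arcs with head in $W_i$. Then
$|Z_i|\le n+\k|W_i|=O(2^i\ell^3n)$. Say that an arc $x$ is \emph{involved} in a check
$a$ if $x=a$ or the head of $x$ is the tail of $a$. The equation of $a$ uses only
such arcs, and their vectors lie in $U_v$, where $v$ is the tail of $a$. Let $N(P)$
be the set of arcs of $Z_D$ involved in checks of $P$.

An arc outside $Z_i$ is involved only in checks adjacent to its head, and these all
lie in one cluster of level $i$. This proves (CF1). For (CF2), write a relation
supported on $Z_D$ as in \eqref{relations}, and group the equations by clusters of
level $D$. An arc outside $Z_D$ occurs in only one group, so it cancels within that
group. Thus we have a cluster forest.

The bound of Proposition~\ref{compress} for this forest is $O(\lambda n\ell^5)$,
which is less than $L(\cC)$ if $c_1$ is large enough. So some subtree $T'$ at a root
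has $\dim U(T')>\lambda(\cost(T')+2)$. Cut a depth-first tour of $T'$ into at most
$\cost(T')+1$ segments of length at most $2$. The leaves visited in one of these
segments span a space of dimension greater than $\lambda$. A path from a root to a
leaf costs less than $2$, so these leaves lie in a subtree $T''$ of cost at most $4$.

Represent each cluster of $T''$ by one of its checks, and each leaf $(P,x)$ by a
check of $P$ involving $x$. For each edge of $T''$, join the two representatives by a
path as in \eqref{diam}. These paths have total weight at most $8$. A spanning tree
$\tau\subseteq H$ of their union therefore satisfies
$\sum_vw(v)\deg_\tau(v)\le16$.

If $\tau$ is a single check, let $T$ be its tail. Otherwise, regard each check of
degree two in $\tau$ as an edge of $\cG$. This gives a tree on the vertex nodes of
$\tau$, which we root arbitrarily. For each remaining check of $\tau$ whose tail is
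not yet in the tree, attach that tail as a child of its head. The resulting tree $T$
has $\ch_T(v)\le\deg_\tau(v)$ for all $v$. It contains the tail of every check of
$\tau$, so $U_T\supseteq U(T'')$.
\end{proof}

A standard exponential potential turns one tree into many.

\begin{proposition}\label{manytrees}
If $\lambda\ge1$, there are rooted trees $T_1,\dots,T_n$ in $\cG$, each of rank
greater than $\lambda$, with $\sum_j\ch_{T_j}(v)=O(\k\ell^2)$ for all $v$.
\end{proposition}
\begin{proof}
Put $m=3\k\ell$. Let $t(v)$ be the total number of children of $v$ in the trees
chosen so far, and let $\Phi=\sum_ve^{t(v)/m}$. Choose the next tree by
Proposition~\ref{onetree}, with $w(v)=ne^{t(v)/m}/(\k\Phi)$. Since $e^x\le1+2x$ on
$[0,1]$, this multiplies $\Phi$ by at most $1+32\k/(mn)$. After $n$ steps we have
$\Phi\le|V|e^{32\k/m}$, and so $t(v)\le m\ln|V|+32\k$.
\end{proof}

These trees may see different parts of the codeword. The last lemma makes some of
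them see the same part. Its proof is a form of Dilworth truncation \cite{Lov77}. It
uses Rado's theorem \cite{Rado42}: a finite family of subspaces has linearly
independent representatives if any $p$ of its members span at least $p$ dimensions,
for every $p$.

\begin{lemma}\label{boost}
Suppose that a local system has complexity at most $\k$ and a behavior of dimension
at most $n$. Let $T_1,\dots,T_n$ be rooted trees of rank at least $2h$, where
$h\ge1$ is an integer, with $\sum_j\ch_{T_j}(v)\le t$ for all $v$. Then
$\psi_h(\cG)\le\k+2t$.
\end{lemma}
\begin{proof}
Extend scalars to an infinite field. For $J\subseteq\{1,\dots,n\}$, write
$Y_J=\sum_{j\in J}U_{T_j}$. Choose a minimal nonempty $J$ with
$\dim Y_J\le|J|+h$. One exists, since the full set has this property.

Every nonempty proper subset $J'$ of $J$ has $\dim Y_{J'}\ge|J'|+h+1$. It follows
that $\dim Y_J=|J|+h$, where for $|J|=1$ we use $2h\ge1+h$. In particular,
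$|J|\ge h$.

For each $i\in J$, Rado's theorem applies to the family made up of the spaces
$U_{T_j}$, $j\in J$, and $h$ further copies of $U_{T_i}$. So there are independent
$f_j\in U_{T_j}$, $j\in J$, that span $Y_J$ together with $U_{T_i}$. This is a
nonempty Zariski-open condition on $(f_j)$. Hence one choice of $(f_j)$ works for
all $i\in J$.

Use Lemma~\ref{collect} to compute each $f_j$ at the root of $T_j$, and impose
$f_j=0$ there. The new system has complexity at most $\k+t$. On its behavior, the
original spaces $U_{T_i}$, $i\in J$, all restrict to the same $h$-dimensional space
$Q$. Apply Lemma~\ref{network} with this $Q$. We get a network with $h$ source arcs
and in-degrees at most $\k+t$, and part (c) gives $h$ arc-disjoint paths to each
$T_i$, $i\in J$. With any $h$ of these trees as collectors, we have an $h$-crossbar.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
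There is an absolute constant $c>0$ such that, for every nonzero code $\cC$ of length
$n$ over $\F$ and every connected graph $\cG$,
$$\frac{c\,L(\cC)}{n^2\ell^7}\,\psi_n(\cG)\ \le\ \k(\cC;\cG)\ \le\
\lceil\log_q(n+2)\rceil\,\psi_n(\cG).$$
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{upper}. For the lower bound, let
$\lambda=L(\cC)/(c_1n\ell^5)$. If $\lambda<1$, the claim follows from
$\psi_n(\cG)\le n$ and $\k\ge1$.

Otherwise, the trees of Proposition~\ref{manytrees} have rank at least $2h$, where
$h=\lfloor(\lfloor\lambda\rfloor+1)/2\rfloor\ge\lambda/3$. By Lemma~\ref{boost},
$\psi_h(\cG)=O(\k\ell^2)$. Then \eqref{scale} gives
$\psi_n(\cG)=O(\k\ell^2n/\lambda)=O(\k\ell^7n^2/L(\cC))$.
\end{proof}

Together with Lemma~\ref{count}, the theorem determines the generic case. The
exceptional set of codes does not depend on the graph.

\begin{corollary}\label{generic}
Let $0<k<n$. All but a fraction $q^{-k(n-k)/2}$ of the $[n,k]$ codes $\cC$ satisfy,
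for every connected graph $\cG$,
$$\frac{c\,k(n-k)}{10\,n^2\ell^8}\,\psi_n(\cG)\le\k(\cC;\cG)\le\ell\,\psi_n(\cG).$$
At any fixed rate in $(0,1)$, almost all codes therefore have
$\k(\cC;\cG)=\widetilde\Theta(\psi_n(\cG))$ on all graphs.
\end{corollary}

We can also eliminate $\psi_n$ and compare two codes directly.

\begin{corollary}
For any nonzero codes $\cC$ and $\cC'$ of length $n$, possibly over different finite
fields, and any connected graph $\cG$,
$$\k(\cC';\cG)\le O(\ell^8)\,\frac{n^2}{L(\cC)}\,\k(\cC;\cG).$$
\end{corollary}

The dependence on $L(\cC)$ in Theorem~\ref{main} is best possible up to logarithms,
over its whole range.

\begin{example}
Let $t$ be an even divisor of $n$, and let $\cG$ be a path with $n/t$ vertices. Every
direct sum $\cC$ of $n/t$ codes with parameters $[t,t/2]$ has $\k(\cC;\cG)\le t/2$.
There are at least $q^{nt/4}$ such sums, so by Lemma~\ref{count} one of them has
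$L(\cC)=\Omega(nt/\ell)$. Also, $\psi_n(\cG)\ge n/4$ by Proposition~\ref{sandwich}
below. For this code, the lower bound of Theorem~\ref{main} is $\Omega(t/\ell^8)$.
\end{example}

\section{Evaluating the Bounds}\label{sec:eval}

\subsection{Comparison with Treewidth}
We use the following consequence of the vertex-capacitated max-flow min-cut theorem
of Feige, Hajiaghayi and Lee \cite{FHL08}; see Grohe and Marx \cite{GM09}. If
$\tw(\cG)=t\ge2$, there are a set $Y\subseteq V$ and a random path between each
ordered pair of its vertices with this property: when the pair is chosen uniformly,
any given vertex lies on the path with probability $O((\log t)/t)$. The construction
below follows the bramble construction of \cite{GM09}. For similar bounds on clique
embeddings, see \cite{BG26}.

\begin{proposition}\label{sandwich}
If $\tw(\cG)=t$, then
$$\max\Bigl\{\frac n{2(t+1)},\ \frac n{2\sqrt{|V|}}\Bigr\}\le\psi_n(\cG)
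\le O(\ell)\Bigl(1+\frac n{\sqrt{t+1}}\Bigr).$$
\end{proposition}
\begin{proof}
Consider an $n$-crossbar of load $\psi$. Choose a set $W$ of at most $t+1$ vertices
such that no component of $\cG-W$ receives more than $n/2$ source arcs. If every
collector has a vertex with a child in $W$, then $n\le\psi|W|$. Otherwise some
collector lies in $P\cup W$, where $P$ is a component or is empty. Each path to this
collector starts in $P$ or uses an arc with head in $W$, so $n\le n/2+\psi|W|$. In
both cases $\psi\ge n/(2(t+1))$.

Next, each collector has at least $n/\psi$ vertices, and the collectors have at most
$n+\psi|V|$ vertices in total. Thus $n^2\le n\psi+\psi^2|V|$, which gives
$\psi\ge n/(2\sqrt{|V|})$.

For the upper bound, we may assume that $t\ge2$. Put $h=\lceil\sqrt t\,\rceil$, and
choose independent uniform vertices $y_{ij}\in Y$ for $1\le i,j\le h$. Join each
$y_{ij}$ to $y_{i,j+1}$ and to $y_{i+1,j}$, where these exist, by random paths. The
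paths fall into four classes, each consisting of independent paths. By the Chernoff
bound, there is a choice in which every vertex lies on $O(\ell)$ paths. Spanning trees
of the $h$ rows and the $h$ columns then form a plain $h$-crossbar of load $O(\ell)$.
Now apply \eqref{scale}.
\end{proof}

For almost all codes of a fixed rate, the minimum distance is linear in $n$, and so
$\k_{\rm tree}(\cC)=\Omega(n/\log n)$ by \cite{K1}. Thus, for such codes,
\eqref{twbound} never falls short by more than $\sqrt{t+1}$ times a power of $\ell$.
Both extremes occur.

\begin{example}
If $\cG$ excludes a fixed minor, then it has a grid minor of side $\Omega(t)$
\cite{DH08}. It therefore contains a subdivided wall, whose rows and columns form a
plain $\Omega(t)$-crossbar of bounded load. So $\psi_n(\cG)=\Theta(1+n/(t+1))$, with
constants depending on the excluded minor, and \eqref{twbound} is generically tight up
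to logarithms.

If $\cG$ is a complete graph or an expander on $N$ vertices, then $t=\Theta(N)$. Almost
all codes have $\k(\cC;\cG)=\widetilde\Theta(1+n/\sqrt N)$, whereas \eqref{twbound}
gives only $O(n/N)$.
\end{example}

\subsection{Graphs of Bounded Degree}
A \emph{bramble} is a family of connected subgraphs, any two of which intersect or are
joined by an edge. The \emph{fractional Hadwiger number} $h_f(\cG)$ is the largest total
weight that can be placed on the members of a bramble so that the members containing any
one vertex have total weight at most $1$ \cite{Fox11}.

We need R\"acke's decomposition theorem \cite{Rac02}, in the constructive form of
\cite{BKR03,HHR03}. For $|V|\ge2$, it gives in polynomial time a tree $\cT$ of diameter
$O(\log|V|)$ whose leaves are the vertices of $\cG$. For an edge $e$ of $\cT$, let
$b(e)\ge1$ be the number of edges of $\cG$ between the two sets of leaves that $e$
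separates. The tree has the following property. If a set of demands between leaves,
routed in $\cT$, puts at most $b(e)$ units on each edge $e$, then it can be routed
fractionally in $\cG$ with $O(\log^4|V|)$ units on each edge.

For an internal node $z$ of $\cT$, let $F(z)$ be the value of a maximum flow from $z$ to
the leaves, when each edge has the \emph{squared} capacity $b(e)^2$. Define
$$\rho=\max_z\sqrt{F(z)}\ \ge\ 1 .$$
The next two lemmas show that this easily computed number governs $\psi_n$. The first is
a quadratic cut-set bound.

\begin{lemma}\label{quad}
$\psi_n(\cG)\ge n/(4\rho)$.
\end{lemma}
\begin{proof}
Suppose that an $n$-crossbar has load $\psi<n/(4\rho)$. Choose a node $z$ of $\cT$ such
that the leaves in each component of $\cT-z$ receive at most $n/2$ source arcs. Since
$\psi<n/2$, the node $z$ is not a leaf. A minimum cut between $z$ and the leaves
partitions $V$ into sets $S_i$. Here $S_i$ receives $s_i\le n/2$ source arcs and has
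$b_i$ boundary edges, and $\sum_ib_i^2\le\rho^2$. In particular, $\psi b_i<n/4$.

Of the $n$ paths to a given collector, at most $s_i+\psi b_i<n$ end in $S_i$. So no
collector lies inside a single $S_i$. An edge of $\cG$ lies in at most $2\psi$
collectors, and hence at most $2\psi b_i$ collectors meet $S_i$. Counting the paths to
all collectors gives
$$n^2\le\sum_i2\psi b_i(s_i+\psi b_i)\le\frac n2\sum_is_i+2\psi^2\rho^2<n^2,$$
a contradiction.
\end{proof}

The matching construction uses percolation on $\cT$, with the second-moment estimate of
Lyons \cite{Lyons92}. Similar random subtrees are used for group Steiner trees in
\cite{GKR00}.

\begin{lemma}\label{percolate}
Let $\cG$ have maximum degree $\Delta$. In randomized polynomial time, one can find trees
$A_1,\dots,A_n,B_1,\dots,B_n$ in $\cG$ such that every $A_i$ meets every $B_j$, and such
that the number of these trees containing any vertex, and the sum of its degrees in them,
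are both $O(\Delta\ell^6)(1+n/\rho)$.
\end{lemma}
\begin{proof}
Root $\cT$ at a node $z$ with $F(z)=\rho^2$, and take a maximum flow. Let $\mu(x)$ be the
fraction of the flow that passes through the node $x$. Generate a random subtree by
keeping $z$, and keeping each child $x$ of a kept node $x'$ independently with probability
$\sqrt{\mu(x)/\mu(x')}$. Then $x$ is kept with probability $\sqrt{\mu(x)}$. So each edge
$e$ is kept with probability at most $b(e)/\rho$.

Let $R$ be the number of leaves of $\cT$ common to two independent samples. Let
$d=O(\log|V|)$ be the number of levels of $\cT$, and let $x\wedge y$ denote the last common
ancestor of $x$ and $y$. Summing over leaves $x,y$ and nodes $a$ with positive flow, we get
$$\mathbb E R=\sum_x\mu(x)=1,\qquad
\mathbb E R^2=\sum_{x,y}\frac{\mu(x)\mu(y)}{\mu(x\wedge y)}\le\sum_a\mu(a)\le d .$$
Hence $R>0$ with probability at least $1/d$.

Form $2n$ subtrees of $\cT$, each the union of $\lceil d\ln(8n^2)\rceil=O(\ell^2)$
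independent samples. With probability at least $7/8$, each of the first $n$ shares a leaf
of $\cT$ with each of the last $n$. By the Chernoff bound, with probability at least $7/8$,
every edge $e$ lies in $O(\ell^2)(1+n/\rho)\,b(e)$ of the subtrees.

In each subtree, list the leaves of $\cT$ in depth-first order, and put a unit demand
between consecutive ones. These demands cross each edge of that subtree at most twice.
Route all the demands fractionally in $\cG$ by linear programming, and choose one path for
each demand at random from its flow. With probability at least $7/8$, every edge of $\cG$
lies on $O(\ell^6)(1+n/\rho)$ of the paths.

For each subtree, its leaves and paths form a connected subgraph of $\cG$. Let the $A_i$
and $B_j$ be spanning trees of these subgraphs. The required bounds follow from the bound
on edges, except for trees that consist of a single vertex $v$. Each such tree comes from a
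subtree containing the edge $e$ of $\cT$ at $v$, and $b(e)\le\Delta$. So there are only
$O(\Delta\ell^2)(1+n/\rho)$ of them. All the bounds can be checked, and we repeat the
procedure if one fails.
\end{proof}

\begin{theorem}\label{bounded}
Let $\cG$ have maximum degree $\Delta\ge1$. Then
$$\frac{n}{O(\Delta\ell^6)\,h_f(\cG)}\le\psi_n(\cG)\le
O(\Delta^2\ell^6)\Bigl(1+\frac n{h_f(\cG)}\Bigr).$$
Moreover, a plain $n$-crossbar of load $O(\Delta\ell^6)\,\psi_n(\cG)$ can be found in
randomized polynomial time.
\end{theorem}
\begin{proof}
In Lemma~\ref{percolate}, direct each $A_i$ away from a source arc, and use the $B_j$ as
collectors. This is a plain crossbar of load $O(\Delta\ell^6)(1+n/\rho)$. By
Lemma~\ref{quad}, $1+n/\rho\le5\psi_n(\cG)$, which proves the last assertion. The displayed
inequalities follow once we show that
\begin{equation}\label{hf}
\frac{\rho}{O(\Delta\log^6|V|)}\le h_f(\cG)\le4(\Delta+1)\rho .
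\end{equation}

For the first inequality, apply Lemma~\ref{percolate} with $n=|V|^3$. This is at least
$\rho$, because $\rho^2\le\sum_v\deg(v)^2$. The subgraphs $A_j\cup B_j$ are connected and
pairwise intersecting. Each vertex lies in $O(\Delta\log^6|V|)\,n/\rho$ of them, so giving
them equal weights proves the inequality.

For the second, note that an optimal weighting of a bramble can be taken to be rational. So
for some $m$ there is a list of $m$ members, possibly with repetitions, in which each vertex
occurs at most $m/h_f(\cG)$ times. Use spanning trees of these members to carry the sources.
As collectors, use the same trees with all neighboring vertices attached as leaves. This is
a plain $m$-crossbar of load at most $(\Delta+1)m/h_f(\cG)$. Now apply Lemma~\ref{quad}.
\end{proof}

Combining this with Proposition~\ref{upper} and Corollary~\ref{generic}, we obtain both a
formula and a construction.

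\begin{corollary}
Fix a rate in $(0,1)$ and a bound on the degree. Almost all codes $\cC$ of that rate
satisfy, on all connected graphs $\cG$ obeying the degree bound,
$$\k(\cC;\cG)=\widetilde\Theta\Bigl(1+\frac n{h_f(\cG)}\Bigr).$$
There is a randomized polynomial-time algorithm that, given any code $\cC$ and such a graph
$\cG$, outputs a realization of $\cC$ on $\cG$. For almost all $\cC$ and all such $\cG$, its
$\k$-complexity is $O(\ell^{14})\,\k(\cC;\cG)$, with a constant depending on the rate and the
degree bound.
\end{corollary}

The formula needs a restriction on the degree: the complete graph on $N$ vertices has
$h_f=N$, but $\psi_n\ge n/(2\sqrt N)$. We also note that \eqref{hf} gives a polylogarithmic
approximation algorithm for the fractional Hadwiger number of graphs of bounded degree.

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that, for almost all codes and on every graph, a crossbar is an optimal
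realization up to logarithmic factors. We have not tried to optimize these factors. They
involve $\log|V|$, so the results lose their force on graphs of size exponential in $n$. It
would be interesting to know whether powers of $\log n$ suffice.

Two further questions remain. First, Theorem~\ref{main} holds for all graphs, but our
algorithm loses a factor proportional to the maximum degree. We do not know whether
$\psi_n(\cG)$ can be approximated efficiently within a polylogarithmic factor in general.
Second, for a code of small Tanner size, the two sides of Theorem~\ref{main} are far apart,
and we do not determine $\k(\cC;\cG)$. Nor do we exhibit a specific code with $L(\cC)$ close
to $n^2$. Doing so would give a nearly quadratic lower bound on the size of linear encoding
circuits for that code.

\end{document}
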